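\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\begin{center}
{\Large\bf Measuring $2\beta+\gamma$ in $B^0\to D^\mp K^0\pi^\pm$ decays\\[2mm]
without a decay model: exact limits and optimal precision}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the time dependent Dalitz analysis of $B^0\to D^\mp K^0\pi^\pm$ can measure $2\beta+\gamma$ with no parametrisation of the strong amplitudes and no external hadronic input. We construct upper and lower limits on $\sin^2(2\beta+\gamma)$ whose coverage holds for all amplitudes and every sample size. The two limits converge to the true value if the strong phase varies enough over the Dalitz plot. We derive their asymptotic errors and prove that no method valid for all amplitudes can have smaller ones. We also determine the precision that is gained by assuming the amplitudes to be smooth.
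\end{abstract}

\section{Introduction}

The $b\to c$ and $b\to u$ amplitudes of the decays $B^0\to D^\mp K^0\pi^\pm$ interfere through mixing and give access to the phase $\phi=2\beta+\gamma$ \cite{charles,aps,ap}. Their ratio $r$ may reach $0.4$ in parts of the Dalitz plot, against about $0.02$ in $B^0\to D\pi$. Polci, Schune and Stocchi \cite{pss} found in simulation that $\phi$ can be fitted together with the coefficients of an isobar model. Their fit is model independent in the sense that these coefficients are free, but the resonances and their line shapes are prescribed. Known line shapes are also needed in \cite{sss}. The BaBar measurement, $\phi=(83\pm53\pm20)^\circ$ modulo $180^\circ$, uses an isobar model with $r$ fixed to $0.3$ \cite{babar}.

In other channels the amplitude model has been removed with the help of additional observables. These come from neutral $D$ decays \cite{as,ggsz,bkv,poluektov,novel} or from the width difference of the $B_s$ system \cite{lhcb}. Neither is available here. Each bin of the Dalitz plot provides three asymmetries and brings three unknowns: an amplitude ratio, a strong phase and a coherence factor. Counting parameters therefore suggests that nothing is left for $\phi$.

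Two kinds of model-free statement are known. At a single Dalitz point, given unlimited statistics, $\sin^2\phi$ solves a quadratic equation, and comparing points removes the false root \cite{ap}. There are also inequalities, derived for two-body decays by Fleischer \cite{fleischer} and for $\gamma$ in multibody decays by Gronau \cite{gronau}. We know of no method that measures $\phi$ from a finite sample of this decay without a model.

In this paper we obtain such a measurement from inequalities alone.
\begin{itemize}
\item We find exactly which values of $\phi$ the data can exclude when the amplitudes are arbitrary (Propositions \ref{p:set} and \ref{p:mix}).
\item We give limits with guaranteed coverage for every sample size. An amplitude model may be used to choose the event weights, and a wrong model cannot spoil the coverage (Theorem \ref{t:cover}).
\item We derive the errors of these limits, which are asymmetric (Theorem \ref{t:error}), and prove that they are the smallest possible (Theorem \ref{t:best}).
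\end{itemize}
The statistical ingredients have a long history. They are optimal observables \cite{optimal}, conditional moment inequalities \cite{andrews}, and the observation that rapidly varying functions can make inference one-sided or impossible \cite{donoho,barber}. All our results are analytic.

\section{The $B^0\to D^\mp K^0\pi^\pm$ decays}

\subsection{Time dependence and tagging}

Let $x$ be the position in the Dalitz plot, and let $A_c(x)$ and $A_u(x)$ be the $b\to c$ and $b\to u$ amplitudes with their weak phases removed. We only require them to be square integrable. We write $\eta=\pm1$ for the charge of the $D$ and $\xi=\pm1$ for the flavour of the $B$ at $t=0$. The decay rate is \cite{pss,babar}
\begin{equation}
P\propto\left(|A_c|^2+|A_u|^2\right)e^{-|t|/\tau}
\left[1+\xi\left(S_\eta\sin\Delta m_dt-\eta\,C\cos\Delta m_dt\right)\right],
\label{rate}
\end{equation}
with
\[
C=\frac{|A_c|^2-|A_u|^2}{|A_c|^2+|A_u|^2},\qquad
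S_\eta=\rho\sin(\phi+\eta\delta),\qquad
\rho=\sqrt{1-C^2},\qquad \delta=\arg(A_cA_u^*).
\]
As in those papers, we neglect $\Delta\Gamma_d$, CP violation in $B$ and $K$ mixing, and interference on the tag side.

The rate is unchanged by $(\phi,\delta)\to(\phi+\pi,\delta+\pi)$ and by $(\phi,\delta)\to(\pi-\phi,-\delta)$ \cite{ap,sswu}. With arbitrary amplitudes, the measurable quantity is therefore the folded angle
\[
\theta\in[0,\pi/2],\qquad s\equiv\sin^2\theta=\sin^2\phi .
\]
Put $a=(S_++S_-)/2=\rho\cos\delta\sin\phi$ and $b=(S_+-S_-)/2=\rho\sin\delta\cos\phi$. The three asymmetries form a vector
\begin{equation}
v=(a,b,C)=\Lambda_\theta\,n,\qquad
\Lambda_\theta=\mathrm{diag}(\sin\theta,\cos\theta,1),\qquad
n=(\pm\rho\cos\delta,\pm\rho\sin\delta,C).
\label{bloch}
\end{equation}
The signs are those of $\sin\phi$ and $\cos\phi$. The vector $n(x)$ has unit length, and every measurable field of unit vectors is produced by some pair of amplitudes with any prescribed $|A_c|^2+|A_u|^2$.

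To describe the detector, let $\omega$ collect the charge $\eta$, the measured time, its uncertainty and the tagging dilution $\cD$. From now on $\xi$ is the observed tag. Untagged events have $\cD=0$ and a random $\xi$. Eq.~(\ref{rate}) gives
\begin{equation}
\Prob(\xi\,|\,x,\omega)=\tfrac12\left[1+\xi\,f(\omega)\cdot v(x)\right],\quad
f=\cD\left(\langle\sin\Delta m_dt\rangle,\ \eta\langle\sin\Delta m_dt\rangle,\ -\eta\langle\cos\Delta m_dt\rangle\right),
\label{tag}
\end{equation}
where the brackets average over the true time at given $\omega$.

Our experimental assumptions are the following. Events are independent. The distribution $\mu$ of $x$ has a density proportional to $|A_c|^2+|A_u|^2$ times a bounded efficiency, and neither factor need be known. The variables $\omega$ are independent of $x$ and have a known distribution, with $\cD\le d<1$ and $\E[ff^\T]$ positive definite. Background and Dalitz resolution are treated in Section \ref{s:bkg}.

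For every $\theta$, the vector $v$ lies in the compact convex set $\cK=\{C^2+(|a|+|b|)^2\le1\}$. On $\cK$ the Cauchy--Schwarz inequality gives $|f\cdot v|\le d$. The Fisher matrix of one event for $v$,
\begin{equation}
J(v)=\E_\omega\left[\frac{ff^\T}{1-(f\cdot v)^2}\right],
\end{equation}
is thus smooth and uniformly positive definite on $\cK$.

\subsection{The asymmetries without a decay model}

By Eq.~(\ref{bloch}), $v(x)$ lies on the surface of the solid ellipsoid
\[
\cE_\theta=\{\Lambda_\theta n:\ |n|\le1\}\subset\cK ,
\]
whose shape depends only on the weak phase. Averages of $v$ remain in $\cE_\theta$, because it is convex. For any vector $k$,
\begin{equation}
k\cdot v\le|\Lambda_\theta k|=\sqrt{k_1^2\sin^2\phi+k_2^2\cos^2\phi+k_3^2}\qquad(v\in\cE_\theta).
\label{ineq}
\end{equation}
The choices $k=(\pm1,0,0)$ and $(0,\pm1,0)$ give $|\sin\phi|\ge|a|$ and $|\cos\phi|\ge|b|$, as in \cite{fleischer}. We shall let $k$ vary over the Dalitz plot. The left side of (\ref{ineq}) is linear in the data, so it can be estimated without bias however quickly $v$ varies.

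For a trial angle $\theta'$, with $s'=\sin^2\theta'$, define
\[
G_{s'}(v)=s'(1-s')(C^2-1)+(1-s')a^2+s'b^2 .
\]
A vector $v\in\cK$ belongs to $\cE_{\theta'}$ exactly when $G_{s'}(v)\le0$.

\begin{proposition}\label{p:set}
Suppose that $\rho>0$ on a set of positive probability. Let $y_-$ and $y_+$ be the essential infimum and supremum of $\cos^2\delta$ on that set. Then $v(x)\in\cE_{\theta'}$ for almost all $x$ if and only if
\begin{equation}
\min(s,y_+)\le s'\le\max(s,y_-).
\label{set}
\end{equation}
In particular, only $s'=s$ is allowed when $y_-\le s\le y_+$.
\end{proposition}

\begin{proof}
Insert $a^2=\rho^2s\cos^2\delta$, $b^2=\rho^2(1-s)\sin^2\delta$ and $C^2=1-\rho^2$. This gives
\begin{equation}
G_{s'}(v)=\rho^2\,(s'-s)\,(s'-\cos^2\delta).
\label{factor}
\end{equation}
A value $s'>s$ makes this non-positive almost everywhere exactly when $s'\le y_-$. A value $s'<s$ does so exactly when $s'\ge y_+$.
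\end{proof}

The roots of (\ref{factor}) are the two familiar solutions of the two-body analysis \cite{ap,fleischer}. If the same formula is applied to the asymmetries averaged over a bin, its two ``solutions'' are the end points of an interval that contains $s$. Regions with $\cos^2\delta<s$ bound $s$ from above, and regions with $\cos^2\delta>s$ bound it from below. This is why the parameter counting of the Introduction is misleading.

The sets $\{\cos^2\delta\le s\}$ and $\{\cos^2\delta\ge s\}$ consist of separate arcs of lengths $2\theta$ and $\pi-2\theta$. For continuous amplitudes, both kinds of region therefore occur if $\delta$ moves by more than $\max(2\theta,\pi-2\theta)$ along some path inside the acceptance on which $\rho>0$. For $\phi=2$~rad, the value used in \cite{pss}, this is $131^\circ$. A Breit--Wigner phase covers that range within $1.1$ widths on either side of its peak. The condition need not be assumed, since the limits are valid whether or not it holds.

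\subsection{Sensitivity over the Dalitz plot}

Let $0<\theta<\pi/2$. At each point define
\begin{equation}
\nu=\Lambda_\theta^{-2}v,\qquad W=\nu^\T J(v)^{-1}\nu,\qquad
\kappa=\sin\theta\cos\theta\,(\nu_1^2-\nu_2^2)=\frac{\rho^2(\cos^2\delta-s)}{\sin\theta\cos\theta}.
\label{defs}
\end{equation}
Here $\nu$ is the outward normal to the ellipsoid at $v$, normalised so that $\nu\cdot v=|\Lambda_\theta\nu|=1$. The quantity $W$ is the variance per event with which $\nu\cdot v$ can be measured. Finally, $\kappa$ is the derivative of $|\Lambda_{\theta'}\nu|$ at $\theta'=\theta$, so it tells how fast the surface moves with the weak phase.

With $\kappa_\pm=\max(\pm\kappa,0)$, the information per event on the upper and lower sides will turn out to be
\begin{equation}
\boxed{\ I_U=\int\frac{\kappa_-^2}{W}\,d\mu,\qquad I_L=\int\frac{\kappa_+^2}{W}\,d\mu\ }
\label{info}
\end{equation}
Both are positive exactly when $y_-<s<y_+$.

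The sensitivity map of \cite{pss} corresponds instead to known amplitudes. Its integral is $I_0=\int\dot v^\T J\dot v\,d\mu$, where $\dot v=(\partial_\theta\Lambda_\theta)n$. Since $\kappa=\nu\cdot\dot v$, the Cauchy--Schwarz inequality gives $I_U+I_L\le I_0$.

\section{Model independent determination of $2\beta+\gamma$}

We denote by $\Phi$ the standard normal distribution function. We fix $0<\alpha<1/2$ and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

\subsection{Limits valid for all amplitudes}

Consider $N$ events $(x_i,\omega_i,\xi_i)$. Choose a \emph{guide} $\hat v(x)\in\cK$, which is a guess for $v(x)$, and weight vectors $k_i$. They may depend on any model, on an independent sample and on the positions $x_1,\dots,x_N$. They may not depend on the $\omega_i$ or $\xi_i$. Write $\hat v_i=\hat v(x_i)$, $\hat J_i=J(\hat v_i)$ and $\hat m_i=f_i\cdot\hat v_i$, and form
\begin{equation}
g_i=\frac{k_i^\T\hat J_i^{-1}f_i}{1-\hat m_i^2},\qquad Y_i=g_i\,(\xi_i-\hat m_i),
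\end{equation}
\begin{equation}
M=\sum_i(k_i\cdot\hat v_i+Y_i),\qquad
H(\theta')=\sum_i|\Lambda_{\theta'}k_i|,\qquad
V=\sum_ik_i^\T\hat J_i^{-1}k_i .
\end{equation}
Let $Y_{\max}$ be the supremum of $|Y_i|$ over $i$ and over all possible $\omega_i$ and $\xi_i$. For a given $z\ge0$, we \emph{accept} $\theta'$ if
\begin{equation}
H(\theta')\ \ge\ M-z\,\frac{V+\sum_iY_i^2}{2\sqrt V}.
\label{accept}
\end{equation}

\begin{theorem}\label{t:cover}
Let $v(x)$ be any measurable field with values in $\cE_\theta$, and condition on the guide, the $k_i$ and the $x_i$. If $V>0$ and $\epsilon\equiv zY_{\max}/(2\sqrt V)<1$, the probability that the true $\theta$ is not accepted is at most
\begin{equation}
1-\Phi\!\left(\frac z{1+\epsilon}\right)+\frac{1+\epsilon}{1-\epsilon}\;\frac{1.12\,Y_{\max}}{\sqrt{(1-d^2)V}}.
\label{bound}
\end{equation}
\end{theorem}

\begin{proof}
All expectations are conditional, and the $Y_i$ are then independent. Write $v_i=v(x_i)$. By (\ref{tag}), $\E[\xi_i|\omega_i]=f_i\cdot v_i$, so $\E Y_i=k_i\cdot(v_i-\hat v_i)$. Together with (\ref{ineq}) this gives, whatever the guide,
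\begin{equation}
\E M=\sum_ik_i\cdot v_i\le H(\theta).
\label{mean}
\end{equation}
Put $c=z/(2\sqrt V)$, $Z_i=Y_i-cY_i^2$ and $R=\sum_i\E Y_i^2$. If $\theta$ is not accepted, then $\sum(Y_i-\E Y_i)>c(V+\sum Y_i^2)$ by (\ref{mean}). Hence
\[
\sum_i(Z_i-\E Z_i)>c\,(V+R)\ge z\sqrt R .
\]
Let $\sigma^2$ be the variance of $\sum Z_i$. Since $|Z_i|\le(1+\epsilon)|Y_i|$, we have $\sigma\le(1+\epsilon)\sqrt R$. The last display therefore implies $\sum(Z_i-\E Z_i)>z\sigma/(1+\epsilon)$.

We also need a lower bound on $\sigma$. Because $\xi_i^2=1$, the variable $Z_i$ equals $\xi_ig_i(1+2cg_i\hat m_i)$ plus terms that do not contain $\xi_i$. Moreover $2|g_i\hat m_i|\le|g_i|(1+|\hat m_i|)\le Y_{\max}$, and the variance of $\xi_i$ at fixed $\omega_i$ is at least $1-d^2$. As $V=\sum\E[g_i^2(1-\hat m_i^2)]$, we find
\[
\sigma^2\ge(1-\epsilon)^2(1-d^2)\sum_i\E g_i^2\ge(1-\epsilon)^2(1-d^2)V .
\]
By the Berry--Esseen theorem, the distribution function of $\sum(Z_i-\E Z_i)/\sigma$ differs from $\Phi$ by at most $0.56\sum\E|Z_i-\E Z_i|^3/\sigma^3$ \cite{shevtsova}. Since $|Z_i-\E Z_i|\le2(1+\epsilon)Y_{\max}$, this is at most $1.12(1+\epsilon)Y_{\max}/\sigma$. The bound (\ref{bound}) follows.
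\end{proof}

We take for $z$ the smallest value for which (\ref{bound}) does not exceed $\alpha$. If there is none, or if $V=0$, every $\theta'$ is accepted. The constant in (\ref{bound}) is conservative, and Section \ref{s:bkg} gives an alternative exact test for small samples.

We now specify the weights. Write $\|F\|_N^2=N^{-1}\sum_i|F(x_i)|^2$. Let $\hat s=\sin^2\hat\theta$ minimise $\|G_{s'}(\hat v)\|_N$ over $0\le s'\le1$. Evaluate (\ref{defs}) at $(\hat v_i,\hat\theta)$ and set
\begin{equation}
k_i^U=\frac{\hat\kappa_{i,-}}{\hat W_i}\,\hat\nu_i,\qquad
k_i^L=\frac{\hat\kappa_{i,+}}{\hat W_i}\,\hat\nu_i .
\label{weights}
\end{equation}
The weights are zero if $\hat v_i=0$, or if $\hat s$ is $0$ or $1$.

With $k^U$ we have $|k_2|\ge|k_1|$ for every event, so $H$ is non-increasing. We define $\theta_U$ as the largest accepted angle, or $0$ if there is none. With $k^L$ the function $H$ is non-decreasing, and $\theta_L$ is the smallest accepted angle, or $\pi/2$ if there is none. Theorem \ref{t:cover} gives
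\begin{equation}
\Prob(\theta\le\theta_U)\ge1-\alpha,\qquad \Prob(\theta\ge\theta_L)\ge1-\alpha
\label{coverage}
\end{equation}
for every $N$, every pair of amplitudes and every guide.

\subsection{Dependence of the error on the guide}

The guide controls only the width of the interval. Let $e_N=\|\hat v-v\|_N$ be its error. The symbols $O_P$ and $o_P$ denote orders in probability as $N\to\infty$.

\begin{theorem}\label{t:error}
Let $v$ be given by (\ref{bloch}), with $0<\theta<\pi/2$ and $I_U,I_L>0$. If $e_N\to0$ in probability, then
\begin{align}
\theta_U-\theta&=\frac{z_\alpha-T_U}{\sqrt{NI_U}}+O_P(e_N^2)+o_P(N^{-1/2}),\label{expU}\\
\theta-\theta_L&=\frac{z_\alpha-T_L}{\sqrt{NI_L}}+O_P(e_N^2)+o_P(N^{-1/2}),\label{expL}
\end{align}
where $(T_U,T_L)$ converges in distribution to a pair of independent standard normal variables.
\end{theorem}

\begin{proof}
We treat $\theta_U$. The proof for $\theta_L$ differs only in the sign of the slope of $H$.

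\emph{The preliminary angle.} By (\ref{factor}),
\[
\|G_{s'}(v)\|_N=|s'-s|\;\|\rho^2(s'-\cos^2\delta)\|_N .
\]
The square of the last factor is a quadratic polynomial in $s'$ whose coefficients converge. Its limit is positive on $[0,1]$, because $\cos^2\delta$ is not constant where $\rho>0$. Also, $G_{s'}$ is Lipschitz on $\cK$, with a constant $L$ independent of $s'$. Since $\hat s$ is a minimiser and $G_s(v)=0$,
\[
\|G_{\hat s}(v)\|_N\le\|G_{\hat s}(\hat v)\|_N+Le_N\le\|G_s(\hat v)\|_N+Le_N\le2Le_N .
\]
Hence $\hat\theta-\theta=O_P(e_N)$ and $\|\hat\nu-\nu\|_N=O_P(e_N)$.

\emph{The fluctuation.} With probability tending to one, $\hat\theta$ lies in a fixed compact subset of $(0,\pi/2)$. There $k_i$ and $Y_i$ are bounded and uniformly continuous functions of $(\hat v_i,\hat\theta)$. They therefore approach, in mean square over the events, their values at the truth:
\begin{equation}
k_i^*=\frac{\kappa_-}{W}\,\nu,\qquad
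Y_i^*=\frac{\xi_i\;k_i^{*\T}J^{-1}f_i}{1+\xi_if_i\cdot v_i}.
\label{star}
\end{equation}
At fixed $x_i$, the variable $Y_i^*$ has mean zero and variance $\kappa_-^2/W$. Consequently $V/N\to I_U$, $\sum Y_i^2/N\to I_U$ and $z\to z_\alpha$.

Conditionally on the guide and the $x_i$, the differences $Y_i-\E Y_i-Y_i^*$ are independent and centred, with total variance $o_P(N)$. Thus
\[
M-\E M=\sqrt{NI_U}\;T_U+o_P(\sqrt N),\qquad T_U=\sum_iY_i^*\Big/\sqrt{NI_U}.
\]
The summands of $T_U$ and $T_L$ are non-zero on disjoint parts of the Dalitz plot, so they are uncorrelated. The central limit theorem gives the stated joint limit.

\emph{The gap in the inequality.} Put $u_i=\Lambda_\theta\hat\nu_i$, so that $u_i-n_i=\Lambda_\theta(\hat\nu_i-\nu_i)$. For a unit vector $n$ one has $|u-n|^2=(|u|-1)^2+2(|u|-u\cdot n)$. The ratios $\hat\kappa_{i,-}/\hat W_i$ are bounded, and therefore
\begin{equation}
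0\le H(\theta)-\E M=\sum_i\frac{\hat\kappa_{i,-}}{\hat W_i}\left(|u_i|-u_i\cdot n_i\right)
\le\frac12\sum_i\frac{\hat\kappa_{i,-}}{\hat W_i}\,|u_i-n_i|^2=O_P(Ne_N^2).
\label{gap}
\end{equation}

\emph{The slope.} The derivative
\[
\partial_{\theta'}|\Lambda_{\theta'}k|=\sin\theta'\cos\theta'\,\frac{k_1^2-k_2^2}{|\Lambda_{\theta'}k|}
\]
is jointly continuous in $k$ and $\theta'\in(0,\pi/2)$, including at $k=0$. At $(k^*,\theta)$ it equals $-\kappa_-^2/W$. So $H'/N\to-I_U$, uniformly on any shrinking neighbourhood of $\theta$.

The left side of (\ref{accept}) minus its right side is a non-increasing function of $\theta'$. We have shown that at $\theta'=\theta$ it equals
\[
\sqrt{NI_U}\,(z_\alpha-T_U)+O_P(Ne_N^2)+o_P(\sqrt N),
\]
and that its slope nearby is $-NI_U(1+o_P(1))$. Its zero is $\theta_U$, which gives (\ref{expU}).
\end{proof}

By (\ref{gap}), an imperfect guide can only move each limit outwards relative to the value at which $H=\E M$ would hold with no gap. The effect is of second order in the error of the guide. A correct isobar model whose fitted parameters converge faster than $N^{-1/4}$ makes it negligible.

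No model is needed, however. Set aside $N_0\simeq N/\ln N$ further events. By (\ref{tag}), the bounded vector $\xi J(0)^{-1}f$ has mean $v(x)$ at fixed $x$. Fit it by least squares with functions that are affine on each cell of a square grid of side $N^{-1/6}$. Truncate each component to $[-1,1]$, and project the result on $\cK$, which cannot increase its distance from $v$.

For a truncated least squares fit of bounded data in a linear space $\mathcal F$, Theorem 11.3 of \cite{gkkw} states that, for any $\mu$,
\[
\E\int|\hat v-v|^2d\mu\le\mathrm{const}\,\frac{(1+\ln N_0)\dim\mathcal F}{N_0}+8\inf_{F\in\mathcal F}\int|F-v|^2d\mu .
\]
The left side equals $\E e_N^2$. Here $\dim\mathcal F=O(N^{1/3})$, so the first term on the right is $O(N^{-2/3}\ln^2N)$. There are two consequences when $I_U,I_L>0$.
\begin{itemize}
\item For \emph{any} amplitudes the second term tends to zero, because continuous functions are dense in $L^2(\mu)$. Both limits then converge to $\theta$.
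\item If $v$ is twice continuously differentiable on a neighbourhood of the Dalitz plot, the second term is $O(N^{-2/3})$. This holds when $A_c$ and $A_u$ have that smoothness and no common zero. Then $e_N^2=o_P(N^{-1/2})$, and the upper and lower errors are $1/\sqrt{NI_U}$ and $1/\sqrt{NI_L}$.
\end{itemize}
In both cases the coverage (\ref{coverage}) is unaffected if the conditions fail.

\subsection{The best possible precision}

We now show that nothing is lost by using only the inequalities (\ref{ineq}). The reason is that a rapidly varying amplitude can imitate any point inside the ellipsoid.

\begin{proposition}\label{p:mix}
Consider any test of the value $\theta'$ based on $N$ events. Suppose that it rejects with probability at most $\alpha$ whenever $\theta'$ is true and $A_c$, $A_u$ are polynomials in $x$. Then it rejects with probability at most $\alpha$ for every measurable field $v(x)\in\cE_{\theta'}$ in (\ref{tag}) and every admissible $\mu$.
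\end{proposition}

\begin{proof}
Before normalisation, the density of one event is a Hermitian form in $(A_c,A_u)$ with bounded coefficients. Convergence of the amplitudes in $L^2$ thus implies convergence in $L^1$ of the density of $N$ events. Polynomials are dense in $L^2$, so the bound $\alpha$ holds for all square integrable amplitudes.

Now write $v=\Lambda_{\theta'}\bar n$ with $|\bar n|\le1$. Choose measurable orthonormal vectors $p(x)$ and $p'(x)$ perpendicular to $\bar n(x)$, and let $X$ be one of the Dalitz coordinates. For each integer $j$,
\[
n_j=\bar n+\sqrt{1-|\bar n|^2}\,\left(p\cos jX+p'\sin jX\right)
\]
is a unit vector. It comes from amplitudes with the given $\mu$, for which the rejection probability is at most $\alpha$.

That probability is the integral of the test function against $\prod_i\frac12[1+\xi_if_i\cdot\Lambda_{\theta'}n_j(x_i)]$. Expand the product. The terms containing only $\bar n$ add up to the rejection probability for $v$. Every other term is a combination of Fourier transforms of fixed integrable functions of $(X_1,\dots,X_N)$, at frequencies of length at least $j$. These terms vanish as $j\to\infty$ by the Riemann--Lebesgue lemma.
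\end{proof}

No test valid for all amplitudes can therefore exclude a value inside the interval (\ref{set}) with probability above $\alpha$, at any luminosity. Conversely, take $0<s'<1$ outside that interval. Choose $k=\Lambda_{\theta'}^{-2}v$ where $v\notin\cE_{\theta'}$, and $k=0$ elsewhere. Then $k\cdot v>|\Lambda_{\theta'}k|$ on a set of positive probability, so $M-H(\theta')$ grows linearly with $N$. The test (\ref{accept}) then excludes $s'$ with probability tending to one.

The same idea limits the precision.

\begin{theorem}\label{t:best}
Let $\theta_U^\circ$ and $\theta_L^\circ$ be any limits that satisfy (\ref{coverage}) for all weak phases and all polynomial amplitudes. For any true amplitudes, any $0<\theta<\pi/2$ and any $h>0$,
\begin{align*}
\limsup_{N\to\infty}\Prob\left(\theta_U^\circ<\theta+h/\sqrt N\right)&\le\Phi\left(h\sqrt{I_U}-z_\alpha\right),\\
\limsup_{N\to\infty}\Prob\left(\theta_L^\circ>\theta-h/\sqrt N\right)&\le\Phi\left(h\sqrt{I_L}-z_\alpha\right).
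\end{align*}
Under the conditions of Theorem \ref{t:error}, with $e_N^2=o_P(N^{-1/2})$, the limits $\theta_U$ and $\theta_L$ attain both bounds for every $h$.
\end{theorem}

\begin{proof}
Let $\theta_N=\theta+h/\sqrt N$ and $q=h\kappa_-/W$. At the true point, $|\Lambda_\theta^{-1}v|^2$ has gradient $2\nu$ with respect to $v$ and derivative $-2\kappa$ with respect to $\theta$. Uniformly in $x$, therefore,
\begin{equation}
\left|\Lambda_{\theta_N}^{-1}\left(v-\frac{qJ^{-1}\nu}{\sqrt N}\right)\right|^2
=1-\frac{2h(\kappa+\kappa_-)}{\sqrt N}+O(N^{-1})\le1+O(N^{-1}).
\label{taylor}
\end{equation}
For a large enough constant $c$ and all large $N$, the field
\[
v_N=\left(1-\frac cN\right)\left(v-\frac{qJ^{-1}\nu}{\sqrt N}\right)
\]
thus takes its values in $\cE_{\theta_N}$. The event $\{\theta_U^\circ<\theta_N\}$ is a test of $\theta_N$ to which Proposition \ref{p:mix} applies. Its probability under $v_N$, with the true $\mu$, is at most $\alpha$.

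The log-likelihood ratio of $v_N$ to $v$ is $\sum_i\ln(1+\ell_i)$, where
\[
\ell_i=\frac{\xi_if_i\cdot(v_N-v)(x_i)}{1+\xi_if_i\cdot v_i}.
\]
Under $v$, the $\ell_i$ are independent, centred and uniformly $O(N^{-1/2})$. Their variance is
\[
\int(v_N-v)^\T J(v_N-v)\,d\mu=\frac{h^2I_U}{N}+O(N^{-3/2}).
\]
The log-likelihood ratio therefore tends to a normal variable with mean $-h^2I_U/2$ and variance $h^2I_U$. By the Neyman--Pearson lemma, an event of probability at most $\alpha$ under $v_N$ has limiting probability at most $\Phi(h\sqrt{I_U}-z_\alpha)$ under $v$ (see \cite{vdv}, Chapter 15).

For the lower limit, take $\theta_N=\theta-h/\sqrt N$ and $q=h\kappa_+/W$. Attainment follows from (\ref{expU}) and (\ref{expL}). Counting the $N_0=o(N)$ auxiliary events does not change the bounds.
\end{proof}

\subsection{The gain from assuming smooth amplitudes}

Suppose now that one is willing to assume $e_N^2=o_P(N^{-1/2})$, and to give up coverage when this fails. The gap (\ref{gap}) is then negligible, and each region constrains $\theta$ in both directions.

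Let $\tilde\theta_U$ and $\tilde\theta_L$ solve $H=M$ with the two sets of weights (\ref{weights}). Let $\tilde\theta$ be their average with weights $V^U$ and $V^L$, the two values of $V$. The proof of Theorem \ref{t:error} with $z=0$ gives
\begin{equation}
\tilde\theta-\theta=\frac1{N(I_U+I_L)}\sum_i\frac{\kappa}{W}\,\frac{\xi_i\,\nu^\T J^{-1}f_i}{1+\xi_if_i\cdot v_i}+o_P(N^{-1/2}).
\label{smooth}
\end{equation}
The estimator is asymptotically normal, with error $1/\sqrt{N(I_U+I_L)}$.

This error is also optimal. Consider the family $v_\lambda=\Lambda_{\theta+\lambda}n_\lambda$, where $n_\lambda$ is the unit vector along $\Lambda_{\theta+\lambda}^{-1}(v+\lambda\kappa J^{-1}\nu/W)$. It is as smooth as $v$. By the expansion used in (\ref{taylor}), the normalisation is $1+O(\lambda^2)$. The score at $\lambda=0$ is therefore the summand in (\ref{smooth}), and the Fisher information is $I_U+I_L$. By the convolution theorem (\cite{vdv}, Chapter 8), no regular estimator has a smaller asymptotic variance.

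\subsection{Resolution and background}\label{s:bkg}

Suppose that the reconstructed position $x$ differs from the true one $x^*$, with $\omega$ independent of both and the tag depending only on $(x^*,\omega)$. Then $v(x)$ is replaced by $\E[v(x^*)|x]$, which lies in $\cE_\theta$. Theorem \ref{t:cover} applies without any knowledge of the Dalitz resolution. The two limits may, however, remain a finite distance apart.

Background can be subtracted without modelling its Dalitz, time or tag distributions. Let $\zeta$ be a discriminating variable, such as the reconstructed $B$ mass. Assume that it is independent of $(x,\omega,\xi)$ within the signal and within each background component. Let $w(\zeta)$ be a bounded weight with positive mean for the signal and zero mean for each background, as in sideband subtraction or the ${}_s$Plot method \cite{splot}. Fix $\hat v(x)$ and a bounded $k(x)$ before looking at the sample, and define
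\[
\Delta_i=w(\zeta_i)\left[k_i\cdot\hat v_i+Y_i-|\Lambda_{\theta'}k_i|\right].
\]
The background contributes nothing to $\E\Delta_i$, so (\ref{mean}) gives $\E\Delta_i\le0$ when $\theta'=\theta$.

Take any fixed $\lambda>0$ such that $\lambda|\Delta_i|<1$ for all possible events. The product $\prod_i(1+\lambda\Delta_i)$ is then positive and has mean at most one. Markov's inequality gives
\begin{equation}
\Prob\Big(\prod_i(1+\lambda\Delta_i)\ge1/\alpha\Big)\le\alpha
\end{equation}
for every $N$ and every background level. This is the product test of \cite{betting}. If a false $\theta'$ has $\E\Delta_i>0$, then $\E\ln(1+\lambda\Delta_i)>0$ for small $\lambda$, and that value is excluded with probability tending to one. We make no claim of optimality in the presence of background.

\subsection{Size of the errors}

The integrals (\ref{info}) are elementary in a simple example. Take $r=|A_u/A_c|$ constant, $\delta$ uniformly distributed, equal numbers of $D^+$ and $D^-$, and perfect time resolution. We replace $J(v)$ by $J(0)\le J(v)$, which can only overestimate the errors.

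At the $\Upsilon(4S)$ one has $J(0)=\mathrm{diag}(j_s,j_s,j_c)$. With $Q=\E\cD^2$ and $x_d=\Delta m_d\tau$, the entries are $j_s=2Qx_d^2/(1+4x_d^2)$ and $j_c=Q-j_s$. Put $c=\cos2\theta$. Then
\[
\frac{\kappa^2}{W}=\frac{j_s\rho^2}{2}\,\frac{(\cos2\delta+c)^2}{A+c\cos2\delta},\qquad
A=1+\frac{j_sC^2}{j_c\rho^2}\,\frac{1-c^2}{2},
\]
and $\kappa>0$ where $\cos2\delta>-c$. It follows that
\[
I_0=\frac{j_s\rho^2}2,\qquad
I_L=\frac{j_s\rho^2}{2\pi}F(\pi-2\theta),\qquad
I_U+I_L=\frac{j_s\rho^2}{2\pi}F(\pi),
\]
where $F(\psi)=\int_0^\psi(\cos u+c)^2(A+c\cos u)^{-1}du$. For $c\ne0$,
\[
c^2F(\psi)=(2c^2-A)\psi+c\sin\psi+\frac{2(A-c^2)^2}{\sqrt{A^2-c^2}}
\arctan\left(\sqrt{\frac{A-c}{A+c}}\,\tan\frac\psi2\right).
\]
For $r=0.4$, $\phi=2$~rad, $Q=0.30$ and $x_d=0.77$, we have $c=-0.654$, $A=1.171$ and $j_s\rho^2=0.050$. This gives $I_U=0.280\,j_s\rho^2$ and $I_L=0.016\,j_s\rho^2$, and the errors of Table \ref{tab}.

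\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Strong amplitudes & Information & Upper error on $\theta$ & Lower error on $\theta$\\\hline
known exactly & $I_0$ & $6.3$ & $6.3$\\
unknown, assumed smooth & $I_U+I_L$ & $8.2$ & $8.2$\\
no assumption & $I_U$, $I_L$ & $8.4$ & $36$\\\hline
\end{tabular}
\end{center}
\caption{\it Asymptotic errors in radians, multiplied by $\sqrt N$, for the example in the text. Here $\phi=\pi-\theta$, so an upper limit on $\theta$ is a lower limit on $\phi$.}
\label{tab}
\end{table}

In this example, dropping every hadronic assumption increases the error on one side by only a third, compared with perfectly known amplitudes. The other side is much weaker, because it relies on the regions where $\delta$ is within $25^\circ$ of $0$ or $\pi$. Theorem \ref{t:best} shows that this asymmetry belongs to the problem itself. The numbers are not a forecast, since $r$ is expected to be this large only in part of the real Dalitz plot.

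\section{Conclusions and perspectives}

The isobar model used in \cite{pss,babar} is not needed to measure $\sin^2(2\beta+\gamma)$ in $B^0\to D^\mp K^0\pi^\pm$. The limits defined by (\ref{accept}) and (\ref{weights}) have guaranteed coverage for all strong amplitudes, so they carry no systematic uncertainty from the decay model. They converge to the true value when $\cos^2\delta$ takes values on both sides of $\sin^2(2\beta+\gamma)$. With an accurate guide, which the data themselves supply for smooth amplitudes, their errors are $1/\sqrt{NI_U}$ and $1/\sqrt{NI_L}$. No method with the same guarantee does better asymptotically. If smoothness is assumed, the two informations add.

A fourfold ambiguity on $2\beta+\gamma$ cannot be avoided without hadronic input. One sign is enough to reduce it to the twofold ambiguity of the isobar fit. For two Dalitz points,
\[
a_1b_2-a_2b_1=\tfrac12\rho_1\rho_2\sin(\delta_2-\delta_1)\sin2\phi ,
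\]
so the direction of the phase motion across a resonance fixes the sign of $\sin2\phi$, as noted in \cite{ap}.

The method still requires a calibrated tagging and time response, and the small effects neglected in Eq.~(\ref{rate}) must be assessed in a precise measurement. The precision at a given luminosity depends on the actual $b\to u$ amplitude, which is poorly known. Eq.~(\ref{info}) gives it for any proposed model.

\end{document}
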